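# Many-body dynamical localization for stretched-exponential times in the kicked Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the clean kicked Bose-Hubbard chain stays dynamically localized for stretched-exponentially long times, uniformly in the system size and with no truncation of the occupations. The period and the interaction are fixed, and only the kick strength $J$ is small. For almost every interaction strength and any $\delta>0$, typical Fock states remember their interaction energy for $\exp(cJ^{-1/3+\delta})$ kicks. They remember it forever if the chain has fewer than $cJ^{-1/3+\delta}$ sites. When the kicks are switched on smoothly, the Mott state absorbs only $O(J^2)$ energy per site for $\exp(cJ^{-1/2+\delta})$ kicks. At a resonant interaction strength we also find, for every $J$, exponentially many Floquet states that violate eigenstate thermalization. Whether nonresonant localization lasts forever in the thermodynamic limit remains open.

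## I. Introduction

A periodically driven many-body system conserves no energy, and it is expected to heat to infinite temperature. The eigenstate thermalization hypothesis (ETH) then requires all its Floquet states to look locally like the infinite-temperature ensemble. Quantum interference can obstruct this process. The classic example is dynamical localization in the kicked rotor [1]. Many-body dynamical localization (MBDL) has since been predicted [2] and observed [3] in kicked one-dimensional Bose gases.

Fava, Fazio and Russomanno [4] found numerical evidence of MBDL in a clean kicked Bose-Hubbard chain of at most 19 sites. For weak kicks the interaction energy does not relax, the overlap with the initial state stays near one, and the Floquet states remain in multiplets of the interaction. They argued that localization persists at large size, while warning that the extrapolation is delicate.

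To our knowledge, no existing slow-heating theorem covers this model. The standard ones concern bounded local terms and high frequency [5,6]. The closest result is due to De Roeck and Verreet [7]. They treat weakly driven spins at a fixed frequency with Diophantine exponent $\sigma$, and for one charge they obtain a lifetime $\exp(cJ^{-1/q})$ for any $q>\sigma+2$. Their theorem and related ones [8–10] need a locally bounded perturbation. For the Bose-Hubbard model, slow heating at high frequency has been observed [11] and explained statistically [12], and asymptotic localization has been proved for the static chain at large density [13].

In the kicked chain the hopping is unbounded, and a single hop can change the interaction energy by any integer multiple of $U$. However small $J$ is, a typical long chain therefore contains sites that are resonant at first order. One cannot simply impose an occupation cutoff, because the dynamics might populate such sites.

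Here we overcome this difficulty and prove three features seen in Ref. [4], with explicit scales of time and size:

- Typical Fock states keep their interaction energy for a stretched-exponential time at every size, and forever up to a size that diverges as $J\to0$ (Theorem 1).
- After a smooth switch-on, the Mott state and Gibbs ensembles of the interaction do not heat for a stretched-exponential time, at every size (Theorem 2).
- After a sudden switch-on, the overlap with the Mott state stays above $1-CJ^2L$ for a stretched-exponential time (Sec. III C).

We also show that one feature cannot survive at large size, namely the broad distribution of the interaction energy per site over the Floquet states.

Section II introduces the model and the method. Section III proves the localization bounds, and Sec. IV draws the consequences for the Floquet states. Section V treats a resonant point where ETH fails exactly, and Sec. VI concludes. The technical estimates are proved in the Appendixes.

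## II. Model and methods

### A. The model

On a ring of $L\ge3$ sites, let

$$H(t)=UV+Jh\sum_m\delta(t-m\tau),\qquad V=\frac12\sum_j n_j(n_j-1),\qquad h=\sum_b h_b ,$$

where $h_b=a_j^\dagger a_{j+1}+\mathrm{H.c.}$ for the bond $b=(j,j+1)$. The operator $V$ has integer spectrum. With $\theta=U\tau$, the evolution over one period is

$$F=De^{-iJh},\qquad D=e^{-i\theta V}.$$

From now on $t$ counts kicks. The boson number $N$ is conserved, and we take $N=L$ unless stated otherwise.

Except in Sec. V we assume that, for some $0<\gamma\le1$ and $\sigma\ge1$,

$$|e^{im\theta}-1|\ge\gamma m^{-\sigma}\qquad(m=1,2,\dots),\tag{1}$$

and we set $p=2\sigma+1$. For almost every $\theta$, any $\sigma>1$ is allowed.

The value $\theta=1$ of Ref. [4] is covered. The irrationality exponent of $\pi$ is below $7.104$ [14], so $\sigma=6.11$ works. According to a recent preprint this exponent equals 2 [15], which allows any $\sigma>1$ there too.

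The symbols $c,C$ denote positive constants independent of $L$, $J$ and $t$. They may change from line to line.

### B. Analytical methods

We dress $V$ exactly in small systems and then assemble the large system from linked clusters.

Consider $n\ge1$ bosons on the ring or on a subset of its sites. Give each bond a complex coupling $z_b$, and put

$$F(z)=D\exp\Big(-i\sum_b z_bh_b\Big),\qquad |z|=\max_b|z_b| .$$

As an auxiliary device we allow a cutoff $v_*\ge1$, meaning that each $h_b$ is compressed to the subspace $V\le v_*$. Only Appendixes B and C use it, and elsewhere $v_*=\infty$. Define

$$g_n=\gamma\min(n^2,v_*)^{-\sigma},\qquad r_n=\frac{g_n}{16n}\ge\frac{\gamma}{16\,n^{p}} .\tag{2}$$

**Lemma 1.** *For each eigenvalue $v$ of $V$, let $P_v(z)$ be the spectral projector of $F(z)$ for the disc of radius $g_n/2$ around $e^{-i\theta v}$. For $|z|\le r_n$ these projectors are analytic, have constant rank, sum to one, and obey*

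$$\|P_v(z)\|\le2,\qquad \|P_v(z)-P_v(0)\|\le|z|/r_n .$$

*Eigenvalues in different discs are at least $g_n/2$ apart. The operator $Q(z)=\sum_v vP_v(z)$ commutes with $F(z)$ and satisfies $Q(0)=V$ and $\|Q(z)\|\le n^4$.*

*Proof.* Since $0\le v\le n^2/2$, the points $e^{-i\theta v}$ are at least $g_n$ apart. Also $\|\sum_b z_bh_b\|\le2n|z|$, so

$$\|F(z)-D\|\le4n|z|\le g_n/4 .$$

The spectrum of $F(z)$ therefore lies within $g_n/4$ of that of $D$. On the boundary of each disc, the resolvents of $D$ and $F(z)$ are bounded by $2/g_n$ and $4/g_n$. The contour integral for $P_v(z)$ and the resolvent identity give the claims. ∎

Call a family of operators *additive* if it is the sum of its versions on two subsystems whenever the couplings between them vanish. The family $Q(z)$ is additive near $z=0$. Indeed, for decoupled subsystems $F=F_1\otimes F_2$, and so

$$P_v=\sum_{v_1+v_2=v}P_{v_1}\otimes P_{v_2}.$$

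Conjugation by $D$ or by a kick preserves additivity. We use the standard linked-cluster consequence (see, e.g., Ref. [16]).

**Lemma 2.** *In the Taylor series of an additive family, the coefficient of a nonconstant monomial vanishes unless its bonds form a connected set $B$. It then acts only on the sites of $B$ and can be computed on those sites alone.*

*Proof.* Set the couplings outside $B$ to zero. Up to a term independent of the couplings, the family becomes a sum over the components of $B$. Each summand depends only on its own couplings and acts only on its own sites. ∎

The radius $r_L$ of the whole ring shrinks to zero as $L$ grows. Each Taylor coefficient, however, is controlled by the number of bosons in a finite cluster.

### C. Dynamics, quantities and observables

Let $\mathcal D$ be the dimension of the sector $N=L$. We use the infinite-temperature norm

$$\|A\|_2^2=\mathcal D^{-1}\operatorname{Tr}A^\dagger A ,$$

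which is invariant under the evolution. The mean and variance of $V$ at infinite temperature are (Appendix A)

$$V_\infty=\frac{L(L-1)}{L+1},\qquad \Delta V^2=\frac{2L^2(L-1)^2(2L+1)}{(L+1)^2(L+2)(L+3)}\in\Big[\frac L3,\,4L\Big].\tag{3}$$

Write $V(t)=F^{-t}VF^t$. For a Fock state $|\mathbf n\rangle$ with eigenvalue $V_{\mathbf n}\ne V_\infty$, the heating parameter of Ref. [4] is

$$\epsilon_{\mathbf n}(t)=\frac{\langle\mathbf n|V(t)|\mathbf n\rangle-V_{\mathbf n}}{V_\infty-V_{\mathbf n}} .$$

It equals 0 for perfect memory and 1 for complete thermalization. With the probability weights $w_{\mathbf n}=(V_{\mathbf n}-V_\infty)^2/(\mathcal D\,\Delta V^2)$,

$$\sum_{\mathbf n}w_{\mathbf n}\,\epsilon_{\mathbf n}(t)^2\le\frac{\|V(t)-V\|_2^2}{\Delta V^2}.\tag{4}$$

## III. Proof of long-lived many-body dynamical localization

### A. Energy dynamics of typical Fock states

**Theorem 1.** *There are constants $c,C,J_0$, depending only on $\gamma$ and $\sigma$, with the following property. Let $0<J\le J_0$ and $L_*=\lfloor cJ^{-1/(2\sigma+1)}\rfloor$. For all $L\ge3$ and $t\ge0$,*

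$$\|V(t)-V\|_2\le CJ\,\Delta V\,\big(1+te^{-L_*}\big).\tag{5}$$

*If $L\le L_*$, then $\|V(t)-V\|_2\le CJ\,\Delta V$ for all $t$.*

By Eq. (4), the weighted root-mean-square heating parameter is $O(J)$ for $t\le e^{L_*}$. At any such time, only a fraction $O(J^2/\delta^2)$ of the Fock states has changed its mean energy by more than $\delta\,\Delta V$. Here the kicks start suddenly, as in Ref. [4].

We truncate a formal integral of motion and estimate it in mean square. This strategy was developed for classical lattices in Refs. [17,18]. For uniform couplings $z$ and $w$, expand

$$Q(z)=\sum_j z^jQ^{(j)},\qquad A(z,w)=e^{iwh}D^\dagger Q(z)De^{-iwh}=\sum_{j,m}z^jw^mA_{j,m}.$$

The key estimate is proved in Appendix A.

**Lemma 3.** *There is a constant $C_0=C_0(\gamma,\sigma)$ such that, for $k=j+m\ge1$,*

$$\|A_{j,m}\|_2\le\sqrt L\,\big[C_0\min(k,L)^p\big]^k .$$

*Proof of Theorem 1.* Put $x_k=C_0J\min(k,L)^p$ and $Q_k=\sum_{j<k}J^jQ^{(j)}$. Since $A_{j,0}=D^\dagger Q^{(j)}D$,

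$$\|Q_k-V\|_2\le\sqrt L\sum_{j=1}^{k-1}x_j^{\,j}.\tag{6}$$

For real $w$, conjugation by $e^{iwh}$ preserves $\|\cdot\|_2$. Taylor's formula with integral remainder therefore gives

$$\Big\|F^\dagger Q^{(j)}F-\sum_{m<k-j}J^mA_{j,m}\Big\|_2\le J^{k-j}\|A_{j,k-j}\|_2 .$$

The identity $A(z,z)=Q(z)$ implies $\sum_{j+m=l}A_{j,m}=Q^{(l)}$. Multiplying by $J^j$ and summing over $j<k$, we obtain

$$\|F^\dagger Q_kF-Q_k\|_2\le\sqrt L\,k\,x_k^{\,k}.\tag{7}$$

This step does not require the series to converge at $z=J$.

Choose $k=L_*=\lfloor(4C_0J)^{-1/p}\rfloor$. For $j\le k$ we have $x_j\le1/4$, and hence $x_j^{\,j}\le C_0Jj^p4^{1-j}$. The right side of Eq. (6) is then at most $CJ\sqrt L$, and that of Eq. (7) is at most $CJ\sqrt L\,e^{-L_*}$. Equation (5) follows from Eq. (3) and

$$\|V(t)-V\|_2\le2\|Q_k-V\|_2+t\,\|F^\dagger Q_kF-Q_k\|_2 .$$

If $L\le L_*$, then $x_j\le1/4$ for every $j$. We may let $k\to\infty$, and the term proportional to $t$ disappears. ∎

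### B. Energy dynamics of the Mott state and of thermal ensembles

Typical Fock states have $V-V_\infty=O(\sqrt L)$. We now treat states whose energy lies extensively below $V_\infty$. The initial state $\rho$ is one of the following:

- the Mott state $\psi_0=|1,1,\dots,1\rangle$;
- a grand-canonical ensemble $\rho\propto\xi^Ne^{-\beta V}$, with any fixed $\beta,\xi>0$.

The $t$-th kick has strength $J\chi(t/T)$. The profile $\chi:\mathbb R\to[0,1]$ vanishes for $s\le0$ and equals 1 for $s\ge1$. We assume the Gevrey bound

$$|\chi^{(j)}(s)|\le\Gamma^j(j!)^\kappa\qquad(j\ge1).\tag{8}$$

Such profiles exist for every $\kappa>1$. After $T$ kicks the evolution is exactly periodic.

**Theorem 2.** *Let $q=\sigma+\kappa$ for the Mott state and $q=2\sigma+\kappa$ for the ensembles. There are constants $c_1,c,C,J_0$, depending only on $\gamma,\sigma,\chi,\beta,\xi$, with the following property. If $0<J\le J_0$ and $T=\lfloor c_1/J\rfloor$, then for all $L\ge3$,*

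$$|\langle V\rangle_t-\langle V\rangle_0|\le CJ^2L\qquad\text{for}\quad T\le t\le\exp(cJ^{-1/q}).$$

*For the Mott state, uniformly in the same range,*

$$\frac{\langle V\rangle_t}{L}=\frac{J^2}{\sin^2(\theta/2)}+O(J^3).\tag{9}$$

*Proof.* Let $W$ be the evolution over the first $T$ kicks, and let $G=W^\dagger FW$. Put $k=\lfloor c_2T^{1/q}\rfloor$, where $c_2$ is a small constant fixed in Appendix B. Appendix C proves the Hilbert-Schmidt estimate

$$\Delta:=\|[V,G]\rho^{1/2}\|_{\rm HS}\le CLke^{-k}.\tag{10}$$

It also proves the assertions of the theorem at the single time $t=T$. It remains to propagate them.

Since $V$ is integer valued,

$$\Delta^2=\sum_{\mathbf n,\mathbf n'}\rho_{\mathbf n}|G_{\mathbf n'\mathbf n}|^2(V_{\mathbf n'}-V_{\mathbf n})^2$$

bounds the probability that $G$ changes $V$. The weights $\rho_{\mathbf n}$ depend only on $V$ and $N$. Keeping only the terms with $V_{\mathbf n'}=V_{\mathbf n}$, we find

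$$\operatorname{Tr}\big(\rho^{1/2}G\rho^{1/2}G^\dagger\big)=\sum_{\mathbf n,\mathbf n'}\sqrt{\rho_{\mathbf n}\rho_{\mathbf n'}}\,|G_{\mathbf n'\mathbf n}|^2\ge1-\Delta^2 .$$

Thus $\|G\rho^{1/2}G^\dagger-\rho^{1/2}\|_{\rm HS}\le\sqrt2\,\Delta$, which gives $\|G\rho G^\dagger-\rho\|_1\le2\sqrt2\,\Delta$. The state at time $T+m$ is $WG^m\rho G^{-m}W^\dagger$, so

$$\|\rho(T+m)-\rho(T)\|_1\le CmLke^{-k}.\tag{11}$$

Appendix D uses locality to remove the factor $L$ from Eq. (11) for single-site observables. It also controls the large occupations, with the result

$$\frac{|\langle V\rangle_t-\langle V\rangle_T|}{L}\le Ct^3k^2e^{-k/3}\qquad(t\ge T).\tag{12}$$

Since $k\ge cJ^{-1/q}$, the right side is $O(J^3)$ for $t\le e^{k/12}$. ∎

Equation (9) shows that the order $J^2$ is exact. By taking $\kappa$ close to 1, the lifetime exponent of the Mott state can be brought arbitrarily close to $1/(\sigma+1)$.

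### C. Overlap

The ramp also serves as a tool for studying the sudden protocol of Ref. [4].

**Corollary.** *For every $q>\sigma+1$ there are $c,C,J_0$ such that, for $0<J\le J_0$ and all $L\ge3$,*

$$|\langle\psi_0|F^t|\psi_0\rangle|^2\ge1-CJ^2L\qquad\text{for}\quad0\le t\le\exp(cJ^{-1/q}).$$

*Proof.* We may assume $J^2L\le1$. Choose $\kappa=q-\sigma$ and put $\Omega=W\psi_0$. Let $d(\phi,\psi)=(1-|\langle\phi|\psi\rangle|^2)^{1/2}$ be the trace distance.

On states orthogonal to $\psi_0$ we have $V\ge1$. Theorem 2 therefore gives

$$d(\psi_0,\Omega)^2\le\langle\Omega|V|\Omega\rangle\le CJ^2L .$$

For $t\le e^{k/12}$, Eq. (11) gives $d(F^t\Omega,\Omega)\le CtLke^{-k}\le CJ\sqrt L$. Finally,

$$d(F^t\psi_0,\psi_0)\le2d(\psi_0,\Omega)+d(F^t\Omega,\Omega).\qquad\blacksquare$$

The form $J^2L$ cannot be improved. After one kick the overlap is already $1-4J^2L+O(J^4)$ at fixed $L$.

## IV. Floquet states and localization in the Hilbert space

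Let $F\phi_\alpha=e^{-i\mu_\alpha}\phi_\alpha$. Denote the mean and variance of $V$ in $\phi_\alpha$ by $V_\alpha$ and $\delta V_\alpha^2$. In degenerate eigenspaces, choose the basis that diagonalizes the infinite-time average $\overline V$.

**Short chains.** If $J\le r_L$, each Floquet state lies in the range of one $P_v(J)$. By Lemma 1, its weight outside the eigenspace $V=v$ is at most $(16JL^p/\gamma)^2$. Every Floquet state is thus confined to one multiplet when $L\ll J^{-1/p}$. For all $L\le L_*$, Theorem 1 gives

$$\frac1{\mathcal D}\sum_\alpha\delta V_\alpha^2=\|V-\overline V\|_2^2\le CJ^2L .$$

This is consistent with the small linear slope measured in Ref. [4].

**Arbitrary size.** Equations (6) and (7), with $k=L_*$, imply

$$\frac1{\mathcal D}\sum_{|e^{-i\mu_\alpha}-e^{-i\mu_{\alpha'}}|>e^{-L_*}}|\langle\phi_\alpha|V|\phi_{\alpha'}\rangle|^2\le CJ^2\Delta V^2 .$$

All but a fraction $O(J^2)$ of the fluctuations of $V$ therefore connects Floquet states whose quasienergies agree within $O(e^{-L_*})$.

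**The distribution of $V_\alpha/L$.** Split the ring into four arcs and apply Eq. (A1) below to each. The fourth-moment bound for sums of independent variables gives

$$\mathcal D^{-1}\operatorname{Tr}(V-V_\infty)^4\le CL^2 .$$

By the Jensen and Markov inequalities, at most $C\mathcal D/(\delta^4L^2)$ Floquet states have $|V_\alpha-V_\infty|>\delta L$.

The translation- and reflection-symmetric sector used in Ref. [4] has one state per orbit of Fock states, so its dimension is at least $\mathcal D/2L$. The exceptional fraction vanishes in that sector too. For every $J$, the distribution of $V_\alpha/L$ therefore concentrates at its thermal value. This is an instance of weak ETH [19], and it shows that the broad histograms of Ref. [4] are a finite-size feature. Typical states can keep memory only on the scale $\sqrt L$, which is the scale resolved by Theorem 1.

## V. Comparison with resonant kicking

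At $U\tau=\pi$, condition (1) fails. A different mechanism then gives nonthermal behaviour at infinite time and arbitrarily large size. It uses a bosonic version of Yang's $\eta$-pairing operator [20],

$$\eta^\dagger=\sum_j(-1)^j(a_j^\dagger)^2 .$$

The same operator generates scars in the static Bose-Hubbard chain under the constraint $n_j\le2$ [21]. Here no constraint is needed.

**Theorem 3.** *Let $\theta=\pi$, let $L\ge4$ be even, and let $J$ be arbitrary. For each even $s\le L$, the sector $N=L$ contains an $F$-invariant subspace of dimension $\binom{L+s-1}{s}$. Every state in it has at most $s$ sites of odd occupation.*

*Proof.* The hopping commutes with $\eta^\dagger$, because

$$[h,\eta^\dagger]=2\sum_j(-1)^ja_j^\dagger\big(a_{j+1}^\dagger+a_{j-1}^\dagger\big)=0 .$$

Adding two bosons to a site with occupation $n$ raises $V$ by the odd number $2n+1$. Hence $F\eta^\dagger=-\eta^\dagger F$, and the image of the $s$-boson sector under $(\eta^\dagger)^{(L-s)/2}$ is invariant. This map is multiplication by a nonzero polynomial in the $a_j^\dagger$, so it is injective. It leaves the parity of every site unchanged. ∎

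At infinite temperature the single-site distribution tends to $2^{-n-1}$, so the fraction of odd sites tends to $1/3$. Taking $s/L\to x\in(0,1/3)$ gives exponentially many Floquet states that violate ETH for the site-averaged parity. No superposition of them ever thermalizes. The effect comes from a fine-tuned symmetry, and we do not claim that it is stable under changes of $\theta$.

## VI. Conclusions and perspectives

We have shown that localization in the weakly kicked Bose-Hubbard chain survives at every size for longer than any power of $1/J$. For typical states, one scale $L_*\sim J^{-1/(2\sigma+1)}$ enters both bounds. Chains shorter than $L_*$ stay localized forever, and all chains stay localized for $e^{L_*}$ kicks.

These are lower bounds on the lifetime. They neither prove nor exclude permanent localization at $U\tau=1$ as $L\to\infty$. Our constants are not optimized, so we do not claim that $J_0$ reaches the values simulated in Ref. [4]. For the Mott state we need the ramp to treat arbitrary $L$, since the sudden-quench bound is informative only for $L\ll J^{-2}$.

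A heuristic argument suggests that the exponent $1/3$ is the natural one for typical states. A cluster of $n$ bosons has of order $n^2$ multiplets. Their spacing on the unit circle is about $n^{-2}$ and their width is about $Jn$, so they overlap when $n\sim J^{-1/3}$. Dense clusters of this size have probability $e^{-O(n)}$. Proving that they eventually heat the chain is an open problem, as is the sudden Mott quench at arbitrary size.

## Appendix A: Infinite-temperature estimates

**Moments.** For the uniform distribution on Fock states with $N=L$, the generating function $\sum_n\binom nm y^n=y^m(1-y)^{-m-1}$ gives

$$\Big\langle\prod_j\binom{n_j}{m_j}\Big\rangle=e_m:=\prod_{i=0}^{m-1}\frac{L-i}{L+i},\qquad m=\sum_jm_j .$$

Using $\binom n2^2=\binom n2+6\binom n3+6\binom n4$, we find

$$V_\infty=Le_2,\qquad \langle V^2\rangle=L(e_2+6e_3+6e_4)+L(L-1)e_4 .$$

This is Eq. (3).

**Comparison with a product state.** Let $\omega$ be the diagonal product state with single-site weights $2^{-n-1}$. The probability that $m$ sites contain $s$ bosons is

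$$\pi_m(s)=\binom{s+m-1}{s}2^{-s-m}.$$

It is maximal at $s=m-1$, so Stirling's formula gives $\pi_m(s)\le Cm^{-1/2}$. Likewise $\pi_L(L)\ge cL^{-1/2}$.

The infinite-temperature state is $\omega$ conditioned on $N=L$. On $\ell\le L/2$ sites holding $n$ bosons, its density relative to $\omega$ is $\pi_{L-\ell}(L-n)/\pi_L(L)\le C$. Therefore

$$\|S\|_2^2\le C\,\omega(S^\dagger S)\tag{A1}$$

for every number-conserving $S$ supported on at most half of the ring.

**Proof of Lemma 3.** The family $A(z,w)$ is additive when each bond is given its own $z_b$ and $w_b$. With $n$ bosons, its norm is at most $2n^4$ for $|z|,|w|\le r_n$. Cauchy's estimate gives, on any subsystem,

$$\|A_{j,m}\|\le2n^4(16n^p/\gamma)^k .\tag{A2}$$

If $k\ge L/8$, this bound with $n=L$ suffices, since $L\le8\min(k,L)$ and $L^4\le C^k$.

Let $k<L/8$. Group the connected monomials by their leftmost site $x$. By Lemma 2,

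$$A_{j,m}=\sum_xS_x,\qquad S_x=A_{j,m}^{[x,x+k]}-A_{j,m}^{[x+1,x+k]},$$

where the superscripts denote open chains.

In each number sector of each chain, $\operatorname{Tr}A(z,w)=\sum_v v\operatorname{rank}P_v$ is constant. Thus $A_{j,m}$ is traceless there. Since $\omega$ is uniform within number sectors, $\omega(S_x)=0$. It follows that $\omega(S_x^\dagger S_y)=0$ whenever the two intervals are disjoint.

Let $N_I$ count the bosons in $I=[x,x+k]$. We have $\omega\big((3/2)^{N_I}\big)=2^{k+1}$, and so $\omega(N_I^s)\le(Cs)^s2^{k+1}$. Equation (A2), with $s=8+2pk$, gives

$$\omega(S_x^\dagger S_x)\le C^kk^{2pk}.$$

Divide the values of $x$ into four consecutive groups of size at most $\lceil L/4\rceil$. Each partial sum acts on at most $\lceil L/4\rceil+k\le L/2$ sites. By Eq. (A1), its squared norm is at most $L(2k+1)C^kk^{2pk}$. Adding the four pieces proves the lemma. ∎

## Appendix B: The ramp in a small cluster

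Gevrey switching is known to give stretched-exponentially small adiabatic errors [22]. Ref. [23] proves a stretched-exponential adiabatic theorem for gapped ground states of spin systems. We need a discrete-time statement with explicit dependence on the boson number.

Fix $\lambda\in(0,1]$ with $\operatorname{Tr}\rho\,e^{\lambda n_j}\le2$, and set

$$c_1=\lambda/600,\qquad k=\lfloor c_2T^{1/q}\rfloor,\qquad n_*=\lceil12k/\lambda\rceil .$$

In this Appendix we use the cutoff $v_*=2k$ for the Mott state and no cutoff for the ensembles. In both cases, for $n\le n_*$ and small $c_2$,

$$g_n\ge ck^{\kappa-q},\qquad J/r_n\le Ck^q/T\le1/4 .\tag{B1}$$

Define $W(z)=F\big(\chi(T/T)z\big)\cdots F\big(\chi(1/T)z\big)$.

**Lemma 4.** *Let $c_2$ be small enough. On at most $k+1$ sites, with $n\le n_*$ bosons and real couplings $|z|\le J$,*

$$\|W(z)P_v(0)W(z)^\dagger-P_v(z)\|\le e^{-2k}.$$

*Proof.* Let $X=WP_v(0)W^\dagger$. For $0\le s\le k$, shift the ramp in time:

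$$W_s=\prod_{t=-k}^{T}F\Big(\chi\Big(\frac{t+s}{T}\Big)z\Big),\qquad X(s)=W_sP_v(0)W_s^{-1},$$

with later times on the left. Factors with $t+s\le0$ equal $D$ and commute with $P_v(0)$. For integer $s$ we therefore have $X(s)=F(z)^sXF(z)^{-s}$. Writing $\mathcal F$ for conjugation by $F(z)$, the $k$-th finite difference is

$$(\mathcal F-1)^kX=\int_{[0,1]^k}X^{(k)}(s_1+\dots+s_k)\,d^ks .\tag{B2}$$

To bound $X^{(k)}(s)$, replace each $\chi((t+s+y)/T)$ by its Taylor polynomial of degree $k$ in $y$. This does not change the $k$-th derivative at $y=0$. At most $T$ of these polynomials are nonconstant.

For complex $|y|\le T/(2\Gamma k^{\kappa-1})$, Eq. (8) shows that each polynomial differs from its real value at $y=0$ by at most $\sum_{j\ge1}2^{-j}=1$. The resulting product and its inverse have norm at most $e^{2nJT}\le e^{2n}$. Cauchy's estimate gives

$$\|X^{(k)}(s)\|\le e^{4n}\,(2\Gamma k^\kappa/T)^k .$$

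In an eigenbasis of $F(z)$, the map $\mathcal F-1$ multiplies matrix elements between different discs by numbers of modulus at least $g_n/2$. The dimension is at most $2^{n+k}$. Passing through the Hilbert-Schmidt norm, Eqs. (B1) and (B2) yield

$$\|[X,P_v(z)]\|\le2^{(n+k)/2}e^{4n}\Big(\frac{4\Gamma k^\kappa}{g_nT}\Big)^k\le(Cc_2^{\,q})^k\le\tfrac12e^{-2k}.$$

Here $C$ is independent of $c_2$, and the last inequality fixes $c_2$.

For orthogonal projectors $X$ and $P$,

$$[X,P]^\dagger[X,P]=(X-P)^2-(X-P)^4 .$$

So $d=\|X-P_v(z)\|$ obeys $d^2(1-d^2)\le e^{-4k}/4$. This holds along the whole segment from $0$ to $z$, and $d=0$ at its start. By continuity $d^2<1/2$ throughout, and hence $d\le e^{-2k}$. ∎

**Removing the cutoff.** Start from the Mott state on the cluster, where $n\le k+1$. Gathering $m$ bosons on one site takes at least $\lfloor m^2/4\rfloor\ge m(m-1)/4$ hops of those bosons. A Fock state reached in at most $k$ hops therefore has $V\le2k$.

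Consequently, the Taylor series of $W(z)\psi_0$ and of $W(z)^{-1}F(z)W(z)\psi_0$ are unaffected by the cutoff through order $k$. These products contain at most $3T$ kicks. With or without the cutoff, their terms of order $m$ have norm at most $(6nJT)^m/m!$. The cutoff changes either vector by at most

$$2\sum_{m>k}\frac{(6nJT)^m}{m!}\le2e^{-3k}\exp(6e^3nJT)\le Ce^{-2k}.\tag{B3}$$

## Appendix C: The ramp in the whole chain

Let $G(z)=W(z)^{-1}F(z)W(z)$, with no cutoff. The families

$$E(z)=G(z)^{-1}VG(z)-V,\qquad E'(z)=W(z)^{-1}VW(z)-V$$

are additive and entire, and they vanish at $z=0$. With $n$ bosons their norms are at most $n^2e^{12nT|z|}$, and at most $n^2$ for real $z$.

For a set $B$ of $\ell$ bonds, define

$$\Phi_B(\zeta)=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}E(\zeta\mathbf 1_{B'}),\tag{C1}$$

where $\zeta\mathbf 1_{B'}$ means coupling $\zeta$ on $B'$ and zero elsewhere. Define $\Phi'_B$ from $E'$ in the same way.

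The alternating sum keeps exactly the monomials whose bond set is $B$. It therefore vanishes at least to order $\ell$ at $\zeta=0$. By Lemma 2,

$$E(J)=\sum_{B\ \rm connected}\Phi_B(J),$$

and each term can be computed on the sites of $B$. There are at most $L$ connected sets for each $\ell$. The number $N_B$ of bosons on these sites satisfies $\operatorname{Tr}\rho\,e^{\lambda N_B}\le2^{\ell+1}$.

**Long clusters ($\ell>k$).** Apply the Schwarz lemma on the disc of radius $R=\lambda/(48T)$, for which $J/R\le1/12$. In the sector $N_B=n$,

$$\|\Phi_B(J)\|\le6^{-\ell}n^2e^{\lambda n/4}.$$

Hence $\|\Phi_B\rho^{1/2}\|_{\rm HS}\le C6^{-\ell}2^{\ell/2}\le Ce^{-\ell}$.

**Crowded clusters ($\ell\le k$, $n>n_*$).** Here $\|\Phi_B(J)\|\le2^kn^2$, while

$$\operatorname{Tr}\rho\,N_B^4\mathbf 1_{N_B>n_*}\le Ce^{-\lambda n_*/2}2^k\le Ce^{-6k}2^k .$$

These sectors contribute at most $Ce^{-k}$ to $\|\Phi_B\rho^{1/2}\|_{\rm HS}$. The bounds for long and crowded clusters hold also for $\Phi'_B$.

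**Remaining clusters ($\ell\le k$, $n\le n_*$).** Put $Y=WVW^\dagger$, so that $E=W^\dagger(F^\dagger YF-Y)W$. In the setting of Lemma 4, the relation $[Q,F]=0$ gives

$$\|E\|\le2\|Y-Q\|\le n^4e^{-2k}.$$

For the Mott state, Eq. (B3) shows that removing the cutoff changes $\|E\psi_0\|=\|VG\psi_0\|$ by at most $Cn^2e^{-2k}$. The at most $2^k$ terms of Eq. (C1) thus contribute at most $C2^kn_*^4e^{-2k}\le Ce^{-k}$.

Summing over $B$ gives $\|E(J)\rho^{1/2}\|_{\rm HS}\le CLke^{-k}$. This is Eq. (10).

**Energy at the end of the ramp.** We have

$$\langle V\rangle_T-\langle V\rangle_0=\sum_B\operatorname{Tr}\rho\,\Phi'_B(J).$$

Long and crowded clusters contribute at most $CLke^{-k}$.

On a remaining cluster, the reduced state in the sector $N_B=n$ has the form $\sum_vf_vP_v(0)$ with $f_v\ge0$. Call its trace $w_n$. By Lemma 4 and Eq. (B3), the contribution of this sector to $\langle W^\dagger VW\rangle$ equals

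$$\varphi(z)=\sum_vf_v\operatorname{Tr}\big[P_v(z)V\big]$$

up to an error $Cw_nn^2e^{-2k}$. The projectors here carry the cutoff of Appendix B. We have bounded the trace norm of a difference of projectors by twice their rank times its operator norm. The errors again sum to at most $CLke^{-k}$.

By Lemma 1, $\varphi$ is analytic with $|\varphi|\le w_nn^2$ for $|z|\le r_n$. On an open arc it is even in each coupling, as one sees by changing the sign of all $a_j$ on one side of the bond. Its alternating sum of the form (C1) therefore vanishes at least to order $2\ell$ on an arc, and to order $L\ge3$ on the whole ring.

By the Schwarz lemma and Eqs. (2) and (B1), this alternating sum is bounded at $\zeta=J$ by

$$2^\ell w_nn^2(J/r_n)^{\max(\ell,2)}\le C2^{-\ell}w_nn^{2+2p}J^2 .$$

Since $\sum_nw_nn^{2+2p}\le C\ell^{2+2p}$, summation gives $|\langle V\rangle_T-\langle V\rangle_0|\le CJ^2L$.

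For $\ell\ge2$ we may use the power $\max(\ell,3)$, so these clusters contribute $O(J^3L)$. For the Mott state it remains to evaluate one bond. In the basis $|11\rangle$, $(|20\rangle+|02\rangle)/\sqrt2$, and with $\sigma^x$ the Pauli matrix,

$$F=\operatorname{diag}(1,e^{-i\theta})\,e^{-2iJ\sigma^x}.$$

First-order perturbation theory for the eigenvector gives $\varphi(J)=4J^2/|1-e^{-i\theta}|^2+O(J^4)$. This proves Eq. (9) at $t=T$.

## Appendix D: Locality and large occupations

General bosonic light cones are proved in Refs. [24,25]. For kicked dynamics a short direct argument suffices. The state is translation invariant, with constant mean density, at all times and also partway through a kick.

**Locality.** Fix $t\ge T$. Let $L\ge2tk+3$ and $\Lambda_m=[-mk,mk]$. Consider a number-conserving operator $O$ with $\|O\|\le1$, supported in $\Lambda_m$ for some $m<t$.

Let $h'$ be $h$ without the two bonds leaving $\Lambda_{m+1}$. Then $O(y)=e^{iyh'}Oe^{-iyh'}$ is supported in $\Lambda_{m+1}$ and does not depend on $L$. For a kick of strength $J'\le J$,

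$$e^{iJ'h}Oe^{-iJ'h}-O(J')=i\int_0^{J'}e^{i(J'-y)h}\,[h-h',O(y)]\,e^{-i(J'-y)h}\,dy .\tag{D1}$$

The operator $h-h'$ consists of terms $a_{x'}^\dagger a_x$ and their adjoints, where $x$ is an endpoint of $\Lambda_{m+1}$ and $x'$ lies outside.

Now $e^{-iyh'}a_xe^{iyh'}$ is linear in the annihilation operators. Only its part in $\Lambda_m$ fails to commute with $O$. For small $J$, the coefficients of that part have norm at most

$$\sum_{r\ge k}\frac{(2J)^r}{r!}\le Ce^{-k}.$$

Hence $[a_x,O(y)]=[a(f),O(y)]$, where $a(f)$ annihilates a mode $f$ supported in $\Lambda_{m+1}$ with $\|f\|\le Ce^{-k}$. The same holds for $a_x^\dagger$.

We have $a(f)a(f)^\dagger\le\|f\|^2(N_{\Lambda_{m+1}}+1)$, and $a_{x'}^\dagger$ commutes with $O(y)$ and $a(f)$. By the Cauchy-Schwarz inequality, the expectation of Eq. (D1) is at most $Ctke^{-k}$.

Conjugation by $D$ does not enlarge supports. Start from a function $O$ of the occupation $n_0$, with $\|O\|\le1$, and iterate over $t$ kicks. Up to an error $Ct^2ke^{-k}$, the expectation $\langle O\rangle_t$ equals the initial expectation of an $L$-independent operator on $\Lambda_t$. That number is independent of $L$, because $\rho$ is a product state. The same applies at time $T$.

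We may therefore use Eq. (11) on a ring of size $\min(L,2tk+3)$. For every $L\ge3$,

$$|\langle O\rangle_t-\langle O\rangle_T|\le Ct^2k^2e^{-k}.\tag{D2}$$

**Large occupations.** Let $f$ now be the one-particle weight $f_x=e^{-\operatorname{dist}(x,0)/t}$. On the one-particle space,

$$\|f^{1/2}hf^{-1/2}-h\|\le2/t .$$

Each one-particle kick $u$ therefore satisfies $\|f^{1/2}uf^{-1/2}\|\le e^{2J/t}$, that is, $u^\dagger fu\le e^{4J/t}f$.

Consider the second quantization of $f\otimes f\otimes f$,

$$M=\sum_{x,y,w}f_xf_yf_w\,a_x^\dagger a_y^\dagger a_w^\dagger a_wa_ya_x .$$

It commutes with $D$, and its expectation grows by at most a factor $e^{12J/t}$ per kick. Also

$$n_0(n_0-1)(n_0-2)\le M\le\Big(\sum_xf_xn_x\Big)^3 .$$

Initially $\langle M\rangle\le Ct^3$. Thus $\langle n_0^3\rangle_s\le Ct^3$ for all $s\le t$.

Finally, split $n_0(n_0-1)/2$ at $n_0=e^{k/3}$. By Eq. (D2), the expectation of the lower part changes by at most $Ct^2k^2e^{-k/3}$ between times $T$ and $t$. The upper part has expectation at most $Ct^3e^{-k/3}$ at both times. Translation invariance gives Eq. (12).
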